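\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\mathbf e}

\begin{document}
\title{Friction in an Ideal Bose Gas:\\ General Potentials and Resonant Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study the model of Fr\"ohlich, Gang and Soffer for a heavy tracer particle in an ideal Bose gas. We prove that the momentum $P_t$ of the particle tends to zero for every smooth potential of finite range with nonzero integral, every coupling constant, and all data of finite energy. No smallness, symmetry or Wiener condition is assumed. For localized data the rate depends on the coupling. Outside an explicit discrete set of resonant couplings, $P_t\sim\Lambda t^{-1-\gamma}$ with $\gamma\approx0.16$. The particle then travels a finite net distance as soon as $\jp x^\sigma\beta_0\in L^2$ for some $\sigma>\frac12$, where $\beta_0$ is the initial field, and this fails for $\sigma=\frac12$. At a resonant coupling, generic data violate every bound $O(t^{-1/2-\delta})$, however small they are. Under a Fermi golden rule the decay exponent is then $\frac12$, and the position still converges.

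\tableofcontents

\section{Introduction}
A particle moving through a Bose--Einstein condensate emits waves and loses energy to them. Since the total system is Hamiltonian, it is not obvious that this loss brings the particle to rest. It might instead settle into an oscillation that emits nothing. We show that this does not happen in an ideal gas if the interaction has finite range, and we describe how the particle slows down.

We use the B-model of \cite{FGS0,FGS}, which describes a mean-field and weak-coupling limit. The position $X_t$ and momentum $P_t$ of the particle, and the fluctuation field $\beta_t$ of the gas, obey
\begin{equation}\label{eq:model}
\dot X_t=P_t,\qquad \dot P_t=\nu\re\langle\nabla W^{X_t},\beta_t\rangle,\qquad i\dot\beta_t=-\tfrac12\Delta\beta_t+W^{X_t}.
\end{equation}
Here $x\in\R^3$, $W^X(x)=W(x-X)$, and $\nu>0$. The potential $W$ is a real Schwartz function, normalized by $|\hat W(0)|=1$, where $\hat W(k)=(2\pi)^{-3/2}\int e^{-ik\cdot x}W\,dx$. The static solutions are $\beta=-\psi^X$, with $\psi=2(-\Delta)^{-1}W$.

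Fr\"ohlich, Gang and Soffer \cite[Theorem 2.1]{FGS} take $W$ spherically symmetric and $|P_0|$, $\|\jp x^4\beta_0\|_2$ small. Their conclusion is
\begin{equation}\label{eq:FGS}
|P_t|\le c\,t^{-\frac12-\delta}
\end{equation}
for $\delta$ in an interval with upper endpoint about $0.66$. In their Appendix E they compute the exponent of the linearized problem, assuming that a power law holds. Egli and Gang \cite{EG} obtained a similar small-data result without the weak-coupling limit. Fr\"ohlich and Gang \cite[Remark (2) after Theorem 2]{FG1} conjectured that $|P_t|\sim t^{-1/2-\delta}$, with one exponent $\delta>\frac12$, for localized data of any size. Interacting gases are studied in \cite{FG2,FG3,Le}.

For related particle--field systems, results at large data usually rest on the Wiener condition, $\hat W(k)\ne0$ for all $k$; see Komech, Spohn and Kunze \cite{KSK}. It is also assumed in \cite{KK}, which treats a Schr\"odinger field with a mass term. This condition excludes potentials as simple as the mollified indicator function of a ball. When it fails, such systems can have orbits that do not radiate \cite{Sch,Ku}.

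We allow $\hat W$ to have zeros and $W$ to have no symmetry. For every $W$ of finite range we find the following.
\begin{itemize}
\item[(i)] $P_t\to0$ for all couplings and all data of finite energy.
\item[(ii)] Outside a discrete set of resonant couplings, the law conjectured in \cite{FG1} holds for generic data, and the corresponding upper bound holds for all data. The weight $\jp x^4$ can be lowered to $\jp x^{\frac12+\eps}$ without losing convergence of $X_t$, but not to $\jp x^{\frac12}$.
\item[(iii)] At a resonant coupling, \eqref{eq:FGS} is false for generic data. Under a Fermi golden rule the correct exponent is $\frac12$, and $X_t$ still converges.
\end{itemize}

There are two main difficulties. The first is to exclude motions that radiate only at the zeros of $\hat W$. We pass to limit trajectories, as in \cite{KSK}, and prove that all of them are constant. The key step tests the radiation against a point source placed just outside the trajectory. The second difficulty is to turn $P_t\to0$ into a rate, because the nonlinearity is not a small perturbation while $|P_t|\gtrsim t^{-1/2}$. We do this with a maximum principle for a nonlinear derivative of order $\frac12$. The linear propagator that we use comes from \cite{FGS}. The damping of an internal mode by its higher harmonics is the mechanism of Sigal \cite{Si} and of Soffer and Weinstein \cite{SW}.

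Section \ref{sec:main} contains the statements. In Section \ref{sec:eff} we eliminate the field. Sections \ref{sec:rad} and \ref{sec:slow} deal with the two difficulties just described, and Section \ref{sec:proofs} completes the proofs of the decay laws. The appendices contain the linear estimates and the proofs of sharpness.

\section{The Main Theorems}\label{sec:main}
We write $\lambda=|k|^2/2$, $w=|\hat W|^2$, $\hat k=k/|k|$, $U_t=e^{it\Delta/2}$, and $L^2_\sigma=\{\beta:\jp x^\sigma\beta\in L^2\}$. The fields of finite energy form the space $\dot H^1$.

A frequency $\omega>0$ is \emph{silent} if $\hat W$ vanishes on the whole sphere $\lambda=\omega$. Let $\Sigma$ be the set of silent frequencies. Our standing hypothesis is
\begin{equation}\tag{H}\label{H}
\sum_{\omega\in\Sigma}\omega^{-1}<\infty .
\end{equation}
It holds automatically if $W$ has compact support, or if $|W(x)|\le Ce^{-|x|^p}$ for some $p>2$. Indeed, $\rho\mapsto\hat W(\rho\be_1)$ is then a nonzero entire function of order less than $2$, so its zeros satisfy $\sum|\rho|^{-2}<\infty$.

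\begin{theorem}\label{thm:rest}
Assume \eqref{H}. For all $\nu>0$, $X_0,P_0\in\R^3$ and $\beta_0\in\dot H^1+L^2_\sigma$ with $\sigma>\frac12$, the solution of \eqref{eq:model} is global, and
\[
P_t\to0,\qquad\|\beta_t+\psi^{X_t}-U_t\beta_0\|_\infty\to0\qquad(t\to\infty).
\]
\end{theorem}
If $\beta_0\in L^2_4$, as in \cite{FGS}, then $\|U_t\beta_0\|_\infty\to0$ and this term can be dropped.

For $\omega\in\Sigma$, define the real symmetric matrix
\[
A(\omega)=2\int\frac{w(k)\,\hat k\otimes\hat k}{\omega^2-\lambda^2}\,dk .
\]
The coupling $\nu$ is \emph{resonant} if $1/\nu$ is an eigenvalue of $A(\omega)$ for some $\omega\in\Sigma$. Such an $\omega$ is a \emph{resonant frequency} for $\nu$. We will see that $A(\omega)=O(1/\omega)$. Hence each bounded interval contains only finitely many resonant couplings, and each of them has finitely many resonant frequencies.

Let $\gamma$ be the unique number in $(0,\frac12)$ with
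\begin{equation}\label{eq:gamma}
\int_0^1(1-x)^{-\frac12}x^{-\frac12-\gamma}\,dx=\pi(1+2\gamma).
\end{equation}
This is the exponent predicted in \cite[Appendix E]{FGS}. Numerically $\gamma\approx0.16$, but we do not use this value.

\begin{theorem}\label{thm:nonres}
Assume \eqref{H}, and let $\nu$ be nonresonant.
\begin{itemize}
\item[(1)] For all $X_0,P_0$ and all $\beta_0\in L^2_\sigma$ with $\sigma>\frac12$, there are $X_\infty,\Lambda\in\R^3$ such that, for every $s$ with $\frac12<s<\min(\sigma,\frac32)$,
\begin{equation}\label{eq:law}
P_t=\Lambda t^{-1-\gamma}+O(t^{-s}),\qquad X_t=X_\infty-\gamma^{-1}\Lambda t^{-\gamma}+O(t^{\frac14-\frac s2}).
\end{equation}
\item[(2)] The data with $\Lambda=0$ form a meagre subset of $\R^6\times L^2_4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:res}
Assume \eqref{H}, and let $\nu$ be resonant.
\begin{itemize}
\item[(1)] The data for which \eqref{eq:FGS} holds with some $c,\delta>0$ form a meagre subset of $\R^6\times L^2_4$.
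\item[(2)] Suppose that $2\omega\notin\Sigma$ for every resonant frequency $\omega$ (Fermi golden rule). Then for all data in $\R^6\times L^2_4$ there are $X_\infty,\Lambda\in\R^3$ such that, for every $\eps>0$,
\[
P_t=O(t^{-\frac12}),\qquad X_t=X_\infty-\gamma^{-1}\Lambda t^{-\gamma}+O(t^{-\frac12+\eps}).
\]
\end{itemize}
\end{theorem}

The next result shows that the conditions $p>2$ and $\sigma>\frac12$ are optimal.
\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(1)] There are a radial $W$ with $|W(x)|\le Ce^{-c|x|^2}$ and a coupling $\nu>0$ for which \eqref{eq:model} has a solution of finite energy in which the particle moves uniformly on a circle.
\item[(2)] Assume \eqref{H}, and let $\nu$ be nonresonant. There are arbitrarily small $\beta_0\in L^2_{1/2}\cap\dot H^1$ such that $|X_t|\sim C\log\log t$, with $C>0$, for all $X_0,P_0$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
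Resonances occur under the hypotheses of \cite{FGS}. Take a radial $\chi\in C_c^\infty$ with $\hat\chi>0$ and $\hat\chi(0)=1$, and put $W=\chi+\Delta\chi/(2\omega)$. Then $\Sigma=\{\omega\}$, and $A(\omega)=\frac2{3\omega^2}\int\hat\chi^2\frac{\omega-\lambda}{\omega+\lambda}dk$ is positive for large $\omega$. Replacing $W$ by $\ell^{-3}W(\cdot/\ell)$ multiplies $A$ by $\ell$, so any given $\nu$ can be made resonant. By Theorem \ref{thm:res}(1), Theorem 2.1 of \cite{FGS} therefore needs a nonresonance assumption. The assumption enters in Proposition 4.1 there, whose proof requires that the denominator $ik+ZG(k+i0)$ have no real zero $k\neq0$.
\end{remark}

\begin{remark}\rm
One case is not settled. If some resonant frequency has $2\omega\in\Sigma$, then Theorems \ref{thm:rest} and \ref{thm:res}(1) apply, but we do not obtain a rate or the convergence of $X_t$.
\end{remark}

Below, $*$ denotes convolution in time over $[0,t]$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the solution. After a translation, $X_0=0$.

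\section{Effective Particle Dynamics, and Global Wellposedness}\label{sec:eff}
Duhamel's formula reads $\beta_t=U_t\beta_0-i\int_0^tU_{t-u}W^{X_u}du$. It gives
\begin{equation}\label{eq:volterra}
\dot P_t=F(t,X_t)-\nu\int_0^t\nabla S(\tau,X_t-X_{t-\tau})\,d\tau,
\end{equation}
where
\[
F(t,x)=-\nu\nabla_x\re\langle W^x,U_t\beta_0\rangle,\qquad S(\tau,x)=-\int w(k)\sin(\tau\lambda)\cos(k\cdot x)\,dk .
\]
For $\beta_0\in\dot H^1+L^2$, the functions $F$, $S$ and all their derivatives are bounded. So \eqref{eq:volterra} has a unique global smooth solution. To separate the linear part, put
\begin{gather*}
\Gamma(\tau)=2\int w\,\hat k\otimes\hat k\,\cos(\tau\lambda)\,dk,\qquad N(\tau,x)=\nabla S(\tau,x)+\Gamma'(\tau)x,\\
\cN[X](t)=-\nu\int_0^tN(\tau,X_t-X_{t-\tau})\,d\tau,\qquad f(t)=F(t,X_t).
\end{gather*}
Note that $\Gamma'=-\nabla^2S(\cdot,0)$. An integration by parts turns \eqref{eq:volterra} into
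\begin{equation}\label{eq:eff}
\dot P+\nu\Gamma*P=\nu\Gamma(t)X_t+\cN[X]+f .
\end{equation}

The function $w$ is even and $w(0)=1$. Hence $S$ is the spatial convolution of an even Schwartz function of integral one with $S_0=(2\pi/\tau)^{3/2}\sin(|x|^2/2\tau-3\pi/4)$. We have
\begin{equation}\label{eq:S0}
\nu\nabla S_0=-\tfrac{3a}2\,\tau^{-\frac52}\,c\Big(\frac{|x|^2}{2\tau}\Big)x,\qquad a:=\tfrac43\pi^{\frac32}\nu,\qquad c(\theta):=\cos\theta-\sin\theta .
\end{equation}
The convolution formula gives $|\nabla^jS|\lesssim\tau^{-3/2}(\tau^{-1/2}+|x|/\tau)^j$ for $\tau\ge1$. Also $\nabla S$ is odd in $x$. Using Taylor's formula when $|x|^2\le\jp\tau$, we obtain
\begin{gather}
\nu\Gamma(\tau)=-a\tau^{-\frac32}+O(\tau^{-\frac52}),\qquad|\Gamma'(\tau)|\lesssim\jp\tau^{-\frac52},\label{eq:Gamma}\\
|N(\tau,x)|\lesssim\jp\tau^{-\frac52}|x|\min\Big(1,\frac{|x|^2}{\jp\tau}\Big),\qquad|\nabla N(\tau,x)|\lesssim\jp\tau^{-\frac72}|x|^2 .\label{eq:N}
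\end{gather}
In particular, with $\bar v(t)=\sup_{0<\tau\le t}|X_t-X_{t-\tau}|/\tau$,
\begin{equation}\label{eq:crude}
|\nu\Gamma(t)X_t+\cN[X](t)|\lesssim\bar v(t)\big(\bar v(t)+\jp t^{-\frac12}\big).
\end{equation}

The next three statements concern linear equations. They are proved in Appendix \ref{app:linear}.

\begin{lemma}\label{lem:free}
Let $\beta_0\in L^2_\sigma$, $\frac12<s<\min(\sigma,\frac32)$, and $m=\frac14+\frac s2$. Then $F=\partial_t\Psi$, where
\begin{gather*}
\|\Psi(t)\|_\infty\lesssim\jp t^{-m},\qquad\|\nabla\Psi(t)\|_\infty\lesssim\jp t^{-s},\qquad\int_t^\infty(\|F\|_\infty+\|\nabla\Psi\|_\infty)\,du\lesssim\jp t^{\frac12-m},\\
\|\Psi(t)-\Psi(t-\tau)\|_\infty\lesssim\tau^{m-\frac12}\jp t^{-s}\qquad(0\le\tau\le t/2).
\end{gather*}
If $\sigma=4$, then $|F|\lesssim\min(\jp t^{-3/2},\jp t^{-5/2}\jp x)$ and $|\nabla F|\lesssim\jp t^{-5/2}(1+|x|^2/\jp t)$.
\end{lemma}

As in \cite{FGS}, let the propagator $K$ solve $\dot K+\nu\Gamma*K=0$ with $K(0)=1$. Here it is matrix-valued.

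\begin{proposition}\label{prop:K}
We have $K(t)=K_0(t)+\sum_j\Pi_j\cos\omega_jt$. The sum runs over the resonant frequencies for $\nu$, and the $\Pi_j$ are nonzero, real, positive semidefinite matrices. The function $K_0$ is smooth, and
\[
K_1(t):=K_0(t)-\frac{t^{-1/2}}{2\pi a}=O\big(t^{-\frac12}\jp t^{-1}\big),\qquad K_0'(t)=O\big(\jp t^{-\frac32}\big).
\]
\end{proposition}

For any splitting $f=\dot h+r$, equation \eqref{eq:eff} now becomes
\begin{equation}\label{eq:q}
X=K*(q+h),\qquad\dot q=\nu\Gamma X+\cN[X]+r,\qquad q_0=P_0-h_0 .
\end{equation}
Let $0\le m<1$ and $|h_t|\le t^{-m}$. The bounds on $K_0$ and $K_0'$ give
\begin{equation}\label{eq:holder}
|K_0*h|(t)\lesssim t^{\frac12-m},\qquad|(K_0*h)(t)-(K_0*h)(t-\tau)|\lesssim\tau^{\frac12}t^{-m}\quad(\tau\le t/2).
\end{equation}
If $m\le\frac12$, the second bound holds for all $\tau\le t$. The leading part of $K_0*q$ is
\[
Jq:=\frac1{2\pi a}\,t^{-\frac12}*q,\qquad\text{and scaling gives}\quad t\,\tfrac d{dt}Jq=J(\tfrac12q+t\dot q).
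\]

\begin{proposition}\label{prop:E}
The powers $t^{-1/2}$ and $t^{-1/2-\gamma}$ solve $\dot q+at^{-3/2}Jq=0$. If $q$ vanishes on $[0,T)$ and $\dot q+at^{-3/2}Jq=\varrho$ for $t>T$, then
\begin{equation}\label{eq:E}
q_t=E(t/T)\,q_T+\int_T^tE(t/u)\,\varrho_u\,du .
\end{equation}
Here $E(x)=a_0x^{-1/2}+a_1x^{-1/2-\gamma}+O(x^{-\mu})$ on $[1,\infty)$ for every $\mu<1$, and $a_0a_1\ne0$.
\end{proposition}
If $q$ is bounded but nonzero on $[0,1]$, we apply this with $T=1$. The values on $[0,1]$ then change $\varrho$ only by $O(t^{-2})$.

Our maximum principle rests on the following inequality, proved in Appendix \ref{app:ineq}.
\begin{lemma}\label{lem:ineq}
There is $b_0\in(\frac12,1)$ with the following property. Let $v>0$ and $0<t\le\infty$. Suppose that $\eta(\tau)=0$ for $\tau\ge t$, and that for $0<\tau<t$
\[
0\le\eta(\tau)\le v\,n(\tau/t),\qquad n(x):=\frac1x\int_{1-x}^1y^{-b_0}dy,\qquad n(0):=1 .
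\]
Then
\[
\int_0^\infty\tau^{-\frac32}\Big(v-\eta\,\big|c(\tau\eta^2/2)\big|\Big)d\tau\ge\tfrac1{16}\big(v^2+vt^{-\frac12}\big).
\]
\end{lemma}

\section{Absence of Nonradiating Motions}\label{sec:rad}
For a Schwartz function $\varphi$, let $\Phi_\varphi(t,x)=\int\varphi(k)e^{i(t\lambda-k\cdot x)}dk$. This is $O(\jp t^{-3/2})$ uniformly in $x$. So every continuous path $Y:\R\to\R^3$ defines a tempered distribution
\[
\cR_Y(\varphi)=\int_\R\Phi_\varphi(t,Y_t)\,dt .
\]
We call $Y$ \emph{nonradiating} if $\cR_Y$ vanishes on $\mathcal O=\{k\ne0:\hat W(k)\ne0\}$. This property is preserved by translations in space and time, and by locally uniform limits.

\begin{theorem}\label{thm:rigid}
Assume \eqref{H}. A nonradiating path whose velocity is bounded and Lipschitz is constant.
\end{theorem}
\begin{proof}
Suppose that $v=\sup|\dot Y|>0$. Let $\mathcal Y$ be the closure in $C^1_{\rm loc}$ of the paths $Y_{t_0+\cdot}-Y_{t_0}$. This set is compact and invariant under time shifts, and its elements are nonradiating. Replacing $Y$ by a suitable element, we may assume that $Y_0=0$ and $|\dot Y_0|=v=\sup|\dot Y|$.

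\medskip\noindent\textbf{Step 1: $Y_t=o(|t|)$.}
Otherwise, time averages along $Y$ give an invariant probability measure on $\mathcal Y$ with nonzero mean velocity. By Birkhoff's theorem, some $Y'\in\mathcal Y$ then satisfies $Y'_t/t\to V\ne0$ both as $t\to\infty$ and as $t\to-\infty$. Take a nonzero radial $\varphi\ge0$ in $C_c^\infty(\R^3\setminus0)$. Since $\hat W(0)\neq0$, we have for small $\eps$
\[
0=\cR_{Y'}\big(\eps^{-2}\varphi(\cdot/\eps)\big)=\int\Phi_\varphi(\eps u,\eps Y'_{u/\eps})\,du .
\]
For small $\eps$ and $|u|\ge1$ we have $|\eps Y'_{u/\eps}|\ge|V||u|/2$, so the integrand is $O(u^{-2})$ by nonstationary phase. The integral therefore tends to $\int\Phi_\varphi(0,uV)du=2\pi|V|^{-1}\int_{k\perp V}\varphi>0$, a contradiction.

\medskip\noindent\textbf{Step 2: $\cR_Y$ is supported on the silent spheres and the origin.}
Let $k_0\in\mathcal O$. We show that $\cR_Y$ vanishes near the whole sphere $|k|=|k_0|$. For $\varphi_{n,\kappa}(k)=(n/\pi)^{3/2}e^{-n(k-\kappa)^2}$ we have
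\[
\Phi_{\varphi_{n,\kappa}}(t,x)=\Big(1-\frac{it}{2n}\Big)^{-\frac32}\exp\Big(\frac{it\kappa^2}2-i\kappa\cdot x-\frac{(x-t\kappa)^2}{4n-2it}\Big),
\]
where squares of complex vectors are bilinear. Let $G_n(\kappa)=\int_{-n}^n\Phi_{\varphi_{n,\kappa}}(t,Y_t)\,dt$, an entire function of $\kappa\in\mathbb C^3$. Step 1 has two consequences.
\begin{itemize}
\item For real $\kappa$ with $|\kappa|$ near $|k_0|$, we have $G_n(\kappa)=\cR_Y(\varphi_{n,\kappa})+O(e^{-cn})$. Indeed, $|Y_t-t\kappa|\gtrsim|t|$ for $|t|\ge n$.
\item For bounded complex $\kappa$ with $\kappa^2>0$, we have $|G_n(\kappa)|\le e^{o(n)}$. Indeed, $\kappa\cdot Y_t=o(n)$ and $(Y_t-t\kappa)^2=t^2\kappa^2+o(n^2)$ for $|t|\le n$.
\end{itemize}
Since $\cR_Y$ is tempered and vanishes near $k_0$, it follows that $G_n(\kappa)=O(e^{-cn})$ for real $\kappa$ near $k_0$. Take $\rho$ near $|k_0|$ and a unit vector $\be\perp k_0$, and consider $\theta\mapsto G_n(\rho(\hat k_0\cos\theta+\be\sin\theta))$ on the complex disc $|\theta|\le4$. This function is bounded by $e^{o(n)}$, and it is $O(e^{-cn})$ on a real segment around $0$. By the two-constants theorem it is $O(e^{-c'n})$ on $[-\pi,\pi]$, uniformly in $\rho$ and $\be$. Thus the Gaussian mollifications of $\cR_Y$ tend to zero uniformly in a shell around the sphere, which proves the claim.

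\medskip\noindent\textbf{Step 3: $Y$ is unbounded.}
Suppose that $d=\sup|Y|<\infty$. Fix $y$ with $d<|y|\le2d$, and put $r_t=|Y_t-y|$. We use the addition theorem \cite[10.60.1]{DLMF}: for $|x|\le d$,
\[
\frac{\cos\rho|x-y|}{|x-y|}=-\rho\sum_{l\ge0}(2l+1)\,\mathsf j_l(\rho|x|)\,\mathsf y_l(\rho|y|)\,\mathsf P_l(\hat x\cdot\hat y).
\]
The series converges uniformly in $x$ and locally uniformly in $\rho\in\mathbb C\setminus0$, so it may be differentiated in $\rho$. As a function of $x$, each term is a superposition of plane waves $e^{-ik\cdot x}$, $|k|=\rho$, with a smooth density. Let $\Sigma_0=\Sigma\cup(-\Sigma)\cup\{0\}$. Step 2, applied term by term, gives
\begin{equation}\label{eq:helm}
\int dt\int d\omega\ \chi(\omega)e^{i\omega t}\,\frac{\cos(\sqrt{2|\omega|}\,r_t)}{r_t}=0
\end{equation}
for $\chi\in C_c^\infty((0,\infty)\setminus\Sigma)$. By complex conjugation, \eqref{eq:helm} holds for all $\chi\in C_c^\infty(\R\setminus\Sigma_0)$.

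For $\eta(t)=\int\chi(\omega)e^{i\omega t}d\omega$, define the translation invariant seminorm
\[
\|\eta\|_*=\int dt\sup_{0<r\le3d}\Big|\int\chi(\omega)e^{i\omega t}\,\frac{1-\cos(\sqrt{2|\omega|}\,r)}r\,d\omega\Big| .
\]
The fraction is a smooth function of $(|\omega|,r)$. It is $O(\jp\omega)$, and so are its derivatives $\partial_r$, $\partial_\omega$ and $\partial_r\partial_\omega$. Sobolev's inequality in $r$ and Plancherel's theorem give $\|\eta\|_1+\|\eta\|_*\lesssim\|\jp\omega\chi\|_{H^1}$. In this norm, every Schwartz function vanishing on the locally finite set $\Sigma_0$ is a limit of functions in $C_c^\infty(\R\setminus\Sigma_0)$. So \eqref{eq:helm} implies
\begin{equation}\label{eq:coulomb}
\Big|\int\frac{\eta(t)}{|Y_t-y|}\,dt\Big|\le\|\eta\|_*\qquad\text{if $\eta$ is Schwartz and $\hat\eta=0$ on $\Sigma_0$}.
\end{equation}
The right side does not depend on $y$.

Choose $t_n$ such that $Y_{t_n}\to y_*$ with $|y_*|=d$. Since $Y$ is not constant, there is a compact interval $I$ on which $Y\ne y_*$. We construct $\eta_1,\eta_2\in C_c^\infty(\R)$ with integral one, whose Fourier transforms vanish on $\pm\Sigma$, such that
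\[
\eta_1\ge0,\qquad\eta_1(0)>0,\qquad\operatorname{supp}\eta_2\subset I .
\]
For $\eta_1$, convolve a nonnegative bump function with the uniform probability measures on $[-\pi/\omega,\pi/\omega]$, for all $\omega\in\Sigma$, and translate. The support is compact by \eqref{H}. For $\eta_2$, do the same with a narrow bump and only those $\omega$ that exceed a large number $\omega_*$. Then apply the finite product $\prod_{\omega\in\Sigma,\,\omega\le\omega_*}(1+\omega^{-2}\partial_t^2)$.

Now use \eqref{eq:coulomb} with $\eta=\eta_1(\cdot-t_n)-\eta_2$ and $y=(1+1/n)y_*$. The right side and the contribution of $\eta_2$ stay bounded. The contribution of $\eta_1$ is at least $\int\eta_1(t)(v|t|+o(1))^{-1}dt$, which tends to infinity. This is a contradiction.

\medskip\noindent\textbf{Step 4: $\cR_Y=0$.}
Let $\varphi\in C_c^\infty(\R^3\setminus0)$ have support meeting only one silent sphere, $\lambda=\omega$. The function
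\[
g(t)=\cR_Y(e^{-it\lambda}\varphi)=\int\Phi_\varphi(u,Y_{t+u})\,du
\]
is bounded. By Step 2 its Fourier transform is supported at one point, so $g(t)=g(0)e^{-i\omega t}$. By Step 3 there are times $t_n$ with $|Y_{t_n}|\to\infty$, and dominated convergence gives $g(t_n)\to0$. Hence $\cR_Y(\varphi)=0$, and $\cR_Y$ is supported at the origin. If $\varphi$ is cut off smoothly to $|k|\le\eps$, then $|\Phi_\varphi|\lesssim\eps^3\jp{\eps^2t}^{-3/2}$. So $\cR_Y(\varphi)=O(\eps)$ for every $\eps$, and $\cR_Y=0$.

\medskip\noindent\textbf{Step 5: the maximum principle.}
Test $\cR_Y=0$ against $ke^{-\eps\lambda}$, and use $\int t(\eps-it)^{-5/2}dt=0$. This gives
\[
\int(\eps-it)^{-\frac52}\Big(Y_t\,e^{-|Y_t|^2/(2(\eps-it))}-t\dot Y_0\Big)dt=0 .
\]
The bracket is $O(\min(t^2,|t|))$ uniformly in $\eps$, so we may let $\eps\to0$. Multiplying by $-i$ and taking the real part, we find
\[
\int_\R|t|^{-\frac32}\Big(\dot Y_0-c\Big(\frac{|Y_t|^2}{2|t|}\Big)\frac{Y_t}t\Big)dt=0 .
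\]
Take the component along $\dot Y_0$. Since $|Y_t/t|\le v=|\dot Y_0|$, Lemma \ref{lem:ineq} with $t=\infty$ shows that each half-line contributes at least $v^2/16$. This contradiction proves the theorem.
\end{proof}

\section{Decay of the Slow Motion}\label{sec:slow}
For smooth $q$, let $Q=\frac d{dt}Jq$. The next lemma says that $Q$ cannot reach a weighted maximum at a late time.

\begin{lemma}\label{lem:record}
Let $\frac12\le b\le b_0$, and let $X$ be a $C^1$ path with $X_0=0$. There is no sequence of times $t\to\infty$ along which $0<v:=|Q_t|\to0$ and
\begin{gather*}
|Q_u|\le v\,(t/u)^b,\qquad|\dot X_u-Q_u|\le o(v)\,(t/u)^b\qquad(0<u\le t),\\
\dot q_t=\nu\Gamma(t)X_t+\cN[X](t)+o\big(v^2+vt^{-\frac12}\big).
\end{gather*}
\end{lemma}
\begin{proof}
Extend $Q$ by zero to negative times. Put $\bar Q(\tau)=\tau^{-1}\int_{t-\tau}^tQ$ for $\tau<t$, and $\bar Q=0$ for $\tau\ge t$. Since $q=2a\,t^{-1/2}*Q$, we have $\dot q_t=a\int_0^\infty\tau^{-3/2}(Q_t-Q_{t-\tau})d\tau$. Integrating by parts,
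\begin{equation}\label{eq:abel}
\dot q_t+at^{-\frac32}(Jq)_t=\tfrac{3a}2\int_0^\infty\tau^{-\frac32}(Q_t-\bar Q)\,d\tau .
\end{equation}
The hypotheses give $|\bar Q|\le v\,n(\tau/t)$ and $X_t-X_{t-\tau}=\tau(\bar Q+o(v))$, uniformly for $\tau<t$. By \eqref{eq:Gamma},
\[
\nu\Gamma(t)X_t=-at^{-\frac32}(Jq)_t+o(vt^{-\frac12}).
\]
In $\cN[X](t)$, substitute $\tau=\tau'/v^2$. By \eqref{eq:N}, the new integrand is bounded by $Cv^2\tau'^{-3/2}\min(1,\tau')$. As $L\to\infty$, the kernel $L^2N(L\tau',\sqrt L\,x)$ converges locally uniformly to the corresponding kernel for $S_0$. So dominated convergence and \eqref{eq:S0} give
\[
\cN[X](t)=\tfrac{3a}2\int_0^\infty\tau^{-\frac32}\big(c(\tau|\bar Q|^2/2)-1\big)\bar Q\,d\tau+o(v^2).
\]
Comparing with \eqref{eq:abel}, we obtain
\[
\int_0^\infty\tau^{-\frac32}\big(Q_t-c(\tau|\bar Q|^2/2)\,\bar Q\big)d\tau=o\big(v^2+vt^{-\frac12}\big).
\]
The component along $Q_t$ contradicts Lemma \ref{lem:ineq}.
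\end{proof}

The following proposition involves only the nonoscillating part $K_0$ of the propagator. It is therefore available at resonant couplings too.

\begin{proposition}\label{prop:slow}
Let $\frac12<m<1$, and let $X,q,h,r$ be smooth functions on $[0,\infty)$ with
\[
X=K_0*(q+h),\qquad\dot q=\nu\Gamma X+\cN[X]+r,\qquad\dot X\to0,\qquad|h|\lesssim\jp t^{-m}.
\]
\begin{itemize}
\item[(1)] If $|r|\lesssim\jp t^{-m}|\dot X|+\jp t^{-3/2}$, then $|\dot X|\lesssim\jp t^{-b}$ for some $b>\frac12$.
\item[(2)] If $|r|\lesssim\jp t^{-3/2}$, then for $t\ge1$ and every $\mu<\frac12$,
\begin{gather}
|q|+t|\dot q|+t^{\frac12}\big|\tfrac d{dt}K_0*q\big|\lesssim t^{-\mu},\label{eq:mu}\\
X=Jq+O(t^{\frac12-m}),\qquad\dot q+at^{-\frac32}Jq=r+O(t^{-1-m}).\label{eq:euler}
\end{gather}
\item[(3)] If $r=0$, then there are $X_\infty,\Lambda$ such that, for every $m'<m$,
\[
X_t=X_\infty-\gamma^{-1}\Lambda t^{-\gamma}+O(t^{\frac12-m'}),\qquad\tfrac d{dt}K_0*q=\Lambda t^{-1-\gamma}+O(t^{-\frac12-m'}).
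\]
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $b=\min(b_0,m)$ and $\cM(t)=\sup_{u\le t}u^b|\dot X_u|$. We have $\bar v(u)\to0$ and $\bar v(u)\lesssim u^{-b}\cM(u)$. By \eqref{eq:crude},
\[
|\dot q_u|\le\eps(u)\,u^{-b}\cM(u)+C\jp u^{-\frac32},
\]
where $\eps(u)$ denotes a bounded function tending to zero. Moreover,
\[
\dot X-Q=K_1q_0+K_1*\dot q+K_0(0)h+K_0'*h .
\]
By Proposition \ref{prop:K}, with a new function $\eps$,
\begin{equation}\label{eq:close}
u^b|\dot X_u-Q_u|\le C+\eps(u)\cM(u).
\end{equation}
Suppose that $\cM$ is unbounded. Then $\sup_{u\le t}u^b|\dot X_u-Q_u|=o(\cM(t))$. So there are times $t\to\infty$ at which $t^b|Q_t|=\sup_{u\le t}u^b|Q_u|\sim\cM(t)$. At these times $v=|Q_t|\to0$ and $vt^b\to\infty$, so that $r_t=o(vt^{-1/2})$. This contradicts Lemma \ref{lem:record}.

(2) For $0<\mu<\frac12$, consider the bound
\begin{equation}\label{eq:boot}
|X_t-X_{t-\tau}|\lesssim\tau\jp t^{-\frac12-\mu}+\tau^{\frac12}\jp t^{-m}\qquad(0\le\tau\le t).
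\end{equation}
By (1) it holds for some $\mu>0$. With \eqref{eq:N} it implies $|X|\lesssim t^{1/2-\mu}$ and $|\cN[X]|\lesssim t^{-1-3\mu}+t^{-3m}$. In particular $\dot q$ is integrable and $q$ is bounded. Put $\varrho=\dot q+at^{-3/2}Jq$. Then
\[
\varrho-r=(\nu\Gamma+at^{-\frac32})X-at^{-\frac32}(K_1*q+K_0*h)+\cN[X].
\]
Since $3m>1+m$, this gives
\begin{equation}\label{eq:rho}
|\varrho-r|\lesssim t^{-\frac32}|K_1*q|+t^{-1-m}+t^{-1-3\mu}.
\end{equation}
Let $0<\mu'<\min(3\mu,\frac12)$. Then $\varrho=O(t^{-1-\mu'})$, and \eqref{eq:E} yields $q=O(t^{-\mu'})$. Hence $\dot q=O(t^{-1-\mu'})$ and $Q=O(t^{-1/2-\mu'})$. Also
\begin{equation}\label{eq:K1}
\tfrac d{dt}K_0*q-Q=K_1q_0+K_1*\dot q=O(t^{-1-\mu'}).
\end{equation}
So \eqref{eq:mu} holds with $\mu'$. Then so does \eqref{eq:boot}: for the term $K_0*h$, use \eqref{eq:holder} if $\tau\le t/2$, and its boundedness if $\tau\geq t/2$. Finitely many repetitions reach any $\mu<\frac12$. For $\mu$ close to $\frac12$, the bounds $K_1*q=O(t^{-\mu})$ and \eqref{eq:rho} give \eqref{eq:euler}.

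(3) Now $\varrho=O(t^{-1-m})$. By \eqref{eq:E},
\[
q=c_0t^{-\frac12}+c_1t^{-\frac12-\gamma}+\tilde q,\qquad\tilde q=O(t^{-m'})\quad(t\geq1),
\]
where we take $c_1=0$ if $m\le\frac12+\gamma$. The two powers solve the homogeneous equation, so $\dot{\tilde q}=\varrho-at^{-3/2}J\tilde q=O(t^{-1-m'})$. It follows that $J\tilde q$ and $t\frac d{dt}J\tilde q$ are $O(t^{1/2-m'})$. The operator $J$ maps $t^{-1/2}$ to a constant and $t^{-1/2-\gamma}$ to a positive multiple of $t^{-\gamma}$. The claim follows from \eqref{eq:euler} and \eqref{eq:K1}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:rest}}
Write $\beta_0=\beta'+\beta''$ with $\beta'\in\dot H^1$ and $\beta''\in L^2_\sigma$. The field $d_t=\beta_t+\psi^{X_t}-U_t\beta''$ solves $\dot d=\frac i2\Delta d-P\cdot\nabla\psi^{X}$. Hence
\[
\frac d{dt}\Big(\frac12|P_t|^2+\frac\nu4\|\nabla d_t\|_2^2\Big)=P_t\cdot F''(t,X_t),
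\]
where $F''$ is the force generated by $\beta''$. By Lemma \ref{lem:free}, $\|F''(t)\|_\infty$ is integrable. So $P_t$ and $\|\nabla d_t\|_2$ are bounded, and then so is $\dot P_t$.

Duhamel's formula gives
\[
\hat W(k)\int_0^te^{i(u\lambda-k\cdot X_u)}du=i\big(e^{it\lambda}\hat\beta_t(k)-\hat\beta_0(k)\big).
\]
The right side is bounded in $L^2_{\rm loc}(\R^3\setminus0)$. Thus there is $I\in L^2_{\rm loc}(\mathcal O)$ with $\int_0^\infty\Phi_\varphi(u,X_u)du=\int I\varphi\,dk$ for all $\varphi\in C_c^\infty(\mathcal O)$.

Let $t_n\to\infty$. Along a subsequence, $X_{t_n+\cdot}-X_{t_n}$ converges in $C^1_{\rm loc}$ to a path $Y$. The functions $\varphi_n=\varphi e^{-i(t_n\lambda-k\cdot X_{t_n})}$ tend weakly to zero in $L^2$, by the dispersive estimate. Therefore
\[
\cR_Y(\varphi)=\lim_n\int_0^\infty\Phi_\varphi(u-t_n,X_u-X_{t_n})\,du=\lim_n\int I\varphi_n\,dk=0 .
\]
By Theorem \ref{thm:rigid}, $Y$ is constant. This proves that $P_t\to0$.

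Finally,
\[
\beta_t+\psi^{X_t}-U_t\beta_0=U_t\psi-\int_0^tU_{t-u}\,P_u\cdot\nabla\psi^{X_u}\,du .
\]
This field is bounded in $\dot H^1$, so its part with frequencies $|k|\lesssim\eps$ is $O(\eps^{1/2})$ in $L^\infty$. In the remaining part, $\psi$ is replaced by a Schwartz function. That part is at most $C_\eps(\jp t^{-3/2}+\jp t^{-3/2}*|P|)$, which tends to zero. \qed

\subsection{Proof of Theorem \ref{thm:nonres}(1)}
Here $K=K_0$, and $P_t\to0$ by Theorem \ref{thm:rest}. Take $s$, $m$ and $\Psi$ as in Lemma \ref{lem:free}; note that $m<s$. First use \eqref{eq:q} with $h=\Psi(t,X_t)$ and $r=-P\cdot\nabla\Psi(t,X_t)$. Proposition \ref{prop:slow}(1) gives $|P_t|\lesssim\jp t^{-1/2}$. Next use \eqref{eq:q} with $r=0$ and
\[
h_t=-\int_t^\infty f=\Psi(t,X_t)+\int_t^\infty P_u\cdot\nabla\Psi(u,X_u)\,du .
\]
Lemma \ref{lem:free} gives $|h_t|\lesssim\jp t^{-m}$, and $|h_t-h_{t-\tau}|\lesssim t^{-s}(\tau^{m-1/2}+\tau t^{-1/2})$ for $\tau\le t/2$. Consequently
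\[
\tfrac d{dt}K_0*h=K_0(\tfrac t2)h_t+\int_0^{t/2}K_0'(\tau)(h_{t-\tau}-h_t)\,d\tau+\int_{t/2}^tK_0'(\tau)h_{t-\tau}\,d\tau=O(t^{-s}),
\]
because $\frac12+m>s$. Proposition \ref{prop:slow}(3) now gives \eqref{eq:law}. The loss from $m$ to $m'$ is harmless, since $s$ ranges over an open interval. \qed

\subsection{Proof of Theorem \ref{thm:res}(2)}
Use \eqref{eq:q} with $h=0$ and $r=f$, and write $R=\dot q$. Then $X=\tilde X+\xi$, where $\tilde X=K_0*q$ and
\[
\xi_t=\sum_j\omega_j^{-1}\im(e^{i\omega_jt}z_j),\qquad\dot\xi_t=\sum_j\re(e^{i\omega_jt}z_j),\qquad z_j(t)=\Pi_j\Big(P_0+\int_0^te^{-i\omega_ju}R_u\,du\Big).
\]
Put $\zeta^2=\sum_j\bar z_j\cdot\Pi_j^{-1}z_j$, with the inverse taken on the range of $\Pi_j$. Then $\frac d{dt}\zeta^2=2\dot\xi\cdot R$.

By Theorem \ref{thm:rest} and \eqref{eq:crude}, $R\to0$. Hence $\dot z_j\to0$, and $\ddot{\tilde X}\to0$ because $K_0'$ is integrable. So
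\[
\dot{\tilde X}_t+\sum_j\re\big(e^{i\omega_j(t+\tau)}z_j(t)\big)=P_{t+\tau}+o(1)\to0
\]
uniformly for $0\le\tau\le1$. By linear independence of the exponentials in $\tau$, we get $\dot{\tilde X}\to0$ and $\zeta\to0$. Then also $Q=\dot{\tilde X}-K_1P_0-K_1*R\to0$.

\medskip\noindent\textbf{Step 1: the cubic force.}
The cubic Taylor term of $N$ is $N_3(\tau,x)=-\frac16\int w\sin(\tau\lambda)\,k\,(k\cdot x)^3dk$. For bounded $x$, we have $N-N_3=O(\jp\tau^{-7/2}|x|^5)$. Let $\xi^0$ be a path of the same form as $\xi$, but with constant $z_j$, and put
\[
\cC[\xi^0](u)=-\nu\int_0^\infty N_3(\tau,\xi^0_u-\xi^0_{u-\tau})\,d\tau .
\]
This is a trigonometric polynomial in $u$. Denoting the mean value in $u$ by $\mathbb M$, we claim that
\begin{equation}\label{eq:golden}
\mathbb M\,\cC[\xi^0]=0,\qquad\mathbb M\,\dot\xi^0\cdot\cC[\xi^0]\le-c_*\zeta^4\qquad\text{for some }c_*>0 .
\end{equation}
Let $y_u=k\cdot\xi^0_u$, and write $y_u^2=\sum_\Omega\alpha_\Omega(k)e^{i\Omega u}$. Expanding the cubes gives
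\[
\mathbb M\,(y_u-y_{u-\tau})^3=\ell_1(\tau),\qquad\mathbb M\,\dot y_u(y_u-y_{u-\tau})^3=\ell_2(\tau)-3\sum_{\Omega>0}\Omega|\alpha_\Omega|^2\sin\Omega\tau .
\]
Here $\ell_1,\ell_2$ collect the terms that are linear in $y_u$ or in $y_{u-\tau}$. They are odd in $\tau$ and contain only the frequencies $\omega_j$, so they are combinations of the $\sin\omega_j\tau$. Now use $\int_0^\infty\sin(\tau\lambda)\sin(\tau\Omega)d\tau=\frac\pi2\delta(\lambda-\Omega)$. Since each $\omega_j$ is silent, $\ell_1$ and $\ell_2$ contribute nothing. This proves the first claim, and it gives
\[
\mathbb M\,\dot\xi^0\cdot\cC[\xi^0]=-\frac{\pi\nu}4\sum_{\Omega>0}\Omega\int w\,|\alpha_\Omega|^2\,\delta(\lambda-\Omega)\,dk .
\]
If $\omega_j$ is the largest frequency with $z_j\ne0$, then $\alpha_{2\omega_j}=-(k\cdot z_j)^2/(4\omega_j^2)$. Since $2\omega_j\notin\Sigma$, the right side is negative. Homogeneity and compactness give \eqref{eq:golden}.

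\medskip\noindent\textbf{Step 2: the bound $t^{-1/2}$.}
Let $L\ge1$ be a large number, and suppose that
\[
\cM(t)=\sup_{u\le t}u^{\frac12}\max(\zeta_u,L|Q_u|)
\]
is unbounded. The proof of \eqref{eq:close} gives $u^{1/2}|\dot{\tilde X}_u-Q_u|\le C+\eps(u)\sup_{u'\le u}u'^{1/2}|P_{u'}|$. Since $|P|\lesssim|\dot{\tilde X}|+\zeta$, it follows that $\sup_{u\le t}u^{1/2}|\dot{\tilde X}_u-Q_u|=o(\cM(t))$.

Choose times $t\to\infty$ at which the supremum in $\cM(t)$ is attained at $u=t$, and let $V=t^{-1/2}\cM(t)$. Then $V\to0$ and $V^2t\to\infty$. For $u\le t$,
\[
|\dot{\tilde X}_u|\le2L^{-1}V(t/u)^{\frac12},\qquad\zeta_u\lesssim V(t/\jp u)^{\frac12}.
\]
In this step the implied constants do not depend on $L$, and $o(\cdot)$ refers to $t\to\infty$ with $L$ fixed. From \eqref{eq:N}, distinguishing $|x|\le|y|$ from $|y|\le|x|$, we have
\begin{equation}\label{eq:split}
|N(\tau,x+y)-N(\tau,x)-N(\tau,y)|\lesssim\jp\tau^{-\frac72}|x||y|(|x|+|y|).
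\end{equation}
Put $R_1=\nu\Gamma\tilde X+\cN[\tilde X]$. The terms $\Gamma\xi$ and $f$ are $O(t^{-3/2})=o(V^3)$ on $[t/2,t]$. So on this interval \eqref{eq:Gamma}--\eqref{eq:crude} and \eqref{eq:split} give
\begin{equation}\label{eq:R1}
\begin{gathered}
R=R_1+\cN[\xi]+O(V^3/L)+o(V^3),\\
|\cN[\xi]|\lesssim V^3,\qquad|R_1|\lesssim V^2,\qquad|\dot R_1|\lesssim V^3/L .
\end{gathered}
\end{equation}
For the last bound, differentiate under the integral in $\cN[\tilde X]$ and use $|\nabla N|\lesssim\jp\tau^{-3/2}V^2/L^2$.

If $L|Q_t|=V$ along a subsequence, then \eqref{eq:R1} contradicts Lemma \ref{lem:record}, applied to $\tilde X$ with $b=\frac12$. So we may assume that $\zeta_t=V$. Let $\Theta=V^{-3/2}$, which is $o(t)$. We integrate by parts in the terms containing $R_1$ and use \eqref{eq:R1}. This gives
\begin{gather*}
z_j(u)-z_j(t)=O(V^2+\Theta V^3)=o(V)\qquad(t-2\Theta\le u\le t),\\
\int_{t-\Theta}^t\dot\xi\cdot R_1=O(V^3+\Theta V^4/L).
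\end{gather*}
Let $\xi^0$ have the constant amplitudes $z_j(t)$. Then $\cN[\xi]=\cC[\xi^0]+o(V^3)$ on $[t-\Theta,t]$, since delays $\tau\ge\Theta$ contribute $o(V^3)$. Because $\Theta\to\infty$ and $V^3=o(\Theta V^4)$, \eqref{eq:golden} yields
\[
\zeta_t^2-\zeta_{t-\Theta}^2\le2\Theta V^4\big(-c_*+C/L+o(1)\big).
\]
On the other hand, the choice of $t$ gives $\zeta_t^2-\zeta_{t-\Theta}^2\ge-2\Theta V^2/t=-o(\Theta V^4)$. For large $L$ this is a contradiction. Hence $\cM$ is bounded, and $\zeta$, $\dot{\tilde X}$ and $P$ are $O(t^{-1/2})$.

\medskip\noindent\textbf{Step 3: the position.}
Put $\tilde r=R-R_1$. The estimates behind \eqref{eq:R1}, now with $V=t^{-1/2}$, give $\tilde r=O(t^{-3/2})$. So Proposition \ref{prop:slow}(2) applies to $\tilde X$, with $h=0$. It gives
\[
\dot{\tilde X}=O(t^{-1+\eps}),\qquad\dot z_j=O(|R|)=O(t^{-\frac32+\eps}).
\]
Then $f=O(t^{-5/2+\eps})$ by Lemma \ref{lem:free}. Using \eqref{eq:split} again, we obtain
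\[
\tilde r_t=\cC[\xi^0](t)+O(t^{-2+\eps}),
\]
where $\xi^0$ has the amplitudes $z_j(t)$. By \eqref{eq:golden}, the first term is a finite sum of exponentials $e^{i\Omega t}$ with $\Omega\ne0$, multiplied by cubic forms in $z_j(t),\bar z_j(t)$. An integration by parts shows that $h_t:=-\int_t^\infty\tilde r=O(t^{-1+\eps})$. Now $\tilde X=K_0*((q-h)+h)$ and $\frac d{dt}(q-h)=R_1$. So Proposition \ref{prop:slow}(3) applies to $\tilde X$ with any $m<1$. Since $\xi=O(t^{-1/2})$, the theorem follows. \qed

\medskip
Theorems \ref{thm:nonres}(2) and \ref{thm:res}(1) are proved in Appendix \ref{app:generic}, and Theorem \ref{thm:sharp} in Appendix \ref{app:examples}.

\appendix
\section{Proofs of the Linear Estimates}\label{app:linear}
\subsection{Proof of Lemma \ref{lem:free}}
Let $\phi(x)=\langle W^x,\beta_0\rangle$ and $H=\nabla\Delta^{-1}U_t\phi$. Then $F=-\nu\re\nabla U_t\phi$, and we take $\Psi=-2\nu\im H$. The bounds for $\sigma=4$ follow by differentiating the kernel of $U_t$, since $\jp x^2\phi\in L^1$.

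For the other bounds we may assume $\sigma<\frac32$. Then $\jp x^{2\sigma}$ is an $A_2$ weight, so the Riesz transforms are bounded on $L^2_\sigma$. Let $\chi$ be a component of $\phi$ or of $\nabla^2\Delta^{-1}\phi$, or any derivative of one. Then $\chi\in L^2_\sigma\subset L^p$, where $\frac1p=\frac12+\frac s3$. Hence $\|U_t\chi\|_{p'}\lesssim\jp t^{-s}$, and Sobolev's inequality bounds $\nabla\Psi$.

By Morrey's inequality, the H\"older seminorm of $H$ of order $\alpha=s-\frac12=2m-1$ is $O(\jp t^{-s})$. Let $H_\ell$ be $H$ mollified at scale $\ell$, with a Fourier multiplier of compact support. Then
\[
\|H-H_\ell\|_\infty\lesssim\ell^\alpha\jp t^{-s},\qquad\|\partial_tH_\ell\|_\infty=\tfrac12\|\Delta H_\ell\|_\infty\lesssim\ell^{\alpha-2}\jp t^{-s},\qquad\|H_\ell\|_\infty\lesssim\ell^{-2m}.
\]
The last bound uses $\hat\phi\in L^{p'}$. Taking $\ell^2=\jp t$ bounds $\Psi$, and taking $\ell^2=\tau$ bounds its increments.

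Finally, $\|U_t\chi\|_\infty=t^{-3/2}\|U_{-1/t}\hat\chi\|_\infty$, and $\hat\chi\in H^\sigma$. The pair $(\frac1{1-m},\frac3s)$ is admissible for the Strichartz estimate, and $W^{\sigma,3/s}\subset L^\infty$. So $\|U_{-\tau}\hat\chi\|_\infty$ belongs to $L^{1/(1-m)}(d\tau)$. By H\"older's inequality,
\[
\int_t^\infty\|U_u\chi\|_\infty\,du=\int_0^{1/t}\tau^{-\frac12}\|U_{-\tau}\hat\chi\|_\infty\,d\tau\lesssim t^{\frac12-m}.\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:K}}
The Laplace transform of $K$ is $D(z)^{-1}$, where
\[
D(z)=z+\nu\tilde\Gamma(z),\qquad\tilde\Gamma(z)=2\int w\,\hat k\otimes\hat k\,\frac z{z^2+\lambda^2}\,dk .
\]
The matrix $D$ is complex symmetric. For $\re z>0$ its real part is positive definite, so it is invertible there. Also $\|\tilde\Gamma\|\le\|\Gamma\|_{L^1}$.

Write $w_2(r)=\int_{S^2}w(r\theta)\,\theta\otimes\theta\,d\theta=\int_\R e^{iry}g(y)dy$, with $g$ real, even and Schwartz. Put $z=-i\rho^2/2$, with $\rho$ in the first quadrant. Then
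\[
\tilde\Gamma=-i\rho^2\int_\R w_2(r)\Big(\frac1{r^2-\rho^2}+\frac1{r^2+\rho^2}\Big)dr=\pi\rho\int_\R g(y)\big(e^{i\rho|y|}-ie^{-\rho|y|}\big)dy .
\]
So $D$ is smooth in $\rho$ on the closed quadrant, and $D=\frac43\pi^2\nu(1-i)\rho+O(\rho^2)$ at $0$. For $\rho>0$ we have $\re D=\nu\pi\rho\,w_2(\rho)$. This is positive definite unless $\omega=\rho^2/2$ is silent.

For silent $\omega$ we have $\tilde\Gamma(-i\omega)=i\omega A(\omega)$. This proves that $A(\omega)=O(1/\omega)$, and it gives $D(-i\omega)=-i\omega(1-\nu A(\omega))$. Thus on the imaginary axis $D$ is singular exactly at $0$ and at $\pm i\omega_j$. The compression of $D'(-i\omega_j)$ to the kernel of $1-\nu A(\omega_j)$ is the compression of
\[
4\nu\omega_j^2\int\frac{w\,\hat k\otimes\hat k}{(\omega_j^2-\lambda^2)^2}\,dk .
\]
This integral converges because $w$ vanishes to second order on the sphere, and it is positive definite. Let $\frac12\Pi_j$ be the inverse of the compression, extended by zero. By the Schur complement formula,
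\[
\tilde K_0(z):=D(z)^{-1}-\sum_j\Pi_j\frac z{z^2+\omega_j^2}
\]
is smooth on $\{\re z\ge0\}\setminus\{0\}$. It is $O(|z|^{-1/2})$ at $0$ and $O(|z|^{-1})$ at infinity. Laplace inversion gives
\[
K_0(t)=\int_0^\infty\mathsf h(\rho)\cos(t\rho^2/2)\,d\rho,\qquad\mathsf h(\rho)=\frac{2\rho}\pi\re\tilde K_0(-i\rho^2/2).
\]
The function $\mathsf h$ is smooth on $[0,\infty)$, with $\mathsf h(0)=3/(4\pi^3\nu)$. It decays rapidly with all its derivatives, because $\re\tilde K_0=D^{-1}(\re D)\bar D^{-1}$ for large real $\rho$. Stationary phase at the endpoint gives $K_0(t)=\frac12\mathsf h(0)\sqrt{\pi/t}+O(t^{-3/2})$; the term of order $t^{-1}$ is imaginary and drops out of the cosine. In the same way, $K_0'=O(t^{-3/2})$. Finally, $\frac12\sqrt\pi\,\mathsf h(0)=1/(2\pi a)$. \qed

\subsection{Proof of Proposition \ref{prop:E}}
In the variable $y=\log(t/T)$ the equation is a Volterra equation of convolution type. Its fundamental solution $E$ satisfies $\int_0^\infty e^{\mu y}E(e^y)dy=1/\mathfrak d(\mu)$ for very negative $\re\mu$, where
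\[
\mathfrak d(\mu)=\frac1{2\pi}\int_0^1(1-x)^{-\frac12}x^{-\mu}dx-\mu=\sum_{n\ge0}\frac{c_n}{n+1-\mu}-\mu,\qquad c_n>0 .
\]
The power $t^{-\mu}$ solves the homogeneous equation exactly when $\mathfrak d(\mu)=0$. On $(-\infty,1)$ the function $\mathfrak d$ is strictly convex. We have $\mathfrak d(\frac12)=0$, $\mathfrak d'(\frac12)=\log2-1<0$, and $\mathfrak d(\mu)\to\infty$ as $\mu\uparrow1$. So there is exactly one more real zero $\mu_1=\frac12+\gamma$, which is \eqref{eq:gamma}. Taking divided differences,
\[
\mathfrak d(\mu)=(\mu-\tfrac12)(\mu-\mu_1)\sum_{n\ge0}\frac{c_n}{(n+\frac12)(n+1-\mu_1)(n+1-\mu)} .
\]
The sum has positive real part when $\re\mu<1$. Hence these two simple zeros are the only ones in that half-plane. In each smaller half-plane, $1/\mathfrak d(\mu)=1/(2-\mu)+O(|\mu|^{-2})$ at infinity. Shifting the contour in the inversion formula gives the expansion of $E$, with $a_0=-1/\mathfrak d'(\frac12)$ and $a_1=-1/\mathfrak d'(\mu_1)$. \qed

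\section{Proof of Lemma \ref{lem:ineq}}\label{app:ineq}
Define a continuous function $\Xi$ by $\Xi(x)=x-x^3$ on $[0,3^{-1/2}]$ and $\Xi(x)=\sqrt2\,x$ on $[1,\infty)$, and let it be affine in between. It is increasing, with Lipschitz constant less than $\frac52$.

We claim that $x|c(x^2)|\le\Xi(x)$. For $0\le\theta\le\pi/4$, concavity gives $0\le c(\theta)\le1-\theta$. For $\pi/4\le\theta\le1$ we have $|c(\theta)|\le\sqrt2(1-\pi/4)<\Xi(3^{-1/2})$. In all cases $|c|\le\sqrt2$. These three bounds prove the claim.

Let $I(x)=\int_0^xy^{-3}(y-\Xi(y))dy$. The integrand equals $1$ on $[0,3^{-1/2}]$ and changes sign once. Moreover,
\[
I(\infty)=\frac1{\sqrt3}+\frac{\sqrt3-1}2\Big(\frac43-\sqrt2\Big)+1-\sqrt2=0.133\ldots>\frac18 .
\]
Hence $I(x)\ge\min(x,\frac18)$.

If $b_0$ were $\frac12$, we would have $n(x)=2/(1+\sqrt{1-x})$ and $\int_0^1x^{-3/2}(n-1)dx=\frac23$. By continuity we can fix $b_0>\frac12$ such that this integral is at most $\frac34$. For $\tau<t$ and $x=v\sqrt{\tau/2}$,
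\[
\eta\,|c(\tau\eta^2/2)|\le\sqrt{2/\tau}\;\Xi\big(x\,n(\tau/t)\big)\le v\,\frac{\Xi(x)}x+\frac52v\big(n(\tau/t)-1\big).
\]
The range $\tau>t$ contributes $2vt^{-1/2}$. So the integral in the lemma is at least
\[
\sqrt2\,v^2I\big(v\sqrt{t/2}\big)+\Big(2-\frac52\cdot\frac34\Big)vt^{-\frac12}.
\]
If $v\sqrt t\ge1$, this is at least $\frac18(v^2+vt^{-1/2})$. If $v\sqrt t<1$, the second term alone suffices. \qed

\section{Proof of Theorems \ref{thm:nonres}(2) and \ref{thm:res}(1)}\label{app:generic}
In the variables $(X,P,U_{-t}\beta)$, the system \eqref{eq:model} is an ordinary differential equation in $\R^6\times L^2_4$ with a locally Lipschitz right side. So the set $\mathcal F$ of data with $|P_t|\le C_0\jp t^{-\kappa}$ for all $t\ge0$ is closed, for any fixed $C_0$ and $\kappa$. It suffices to show that $\mathcal F$ has no interior point in two cases:
\begin{itemize}
\item[(a)] $\nu$ is nonresonant and $\kappa>1+\gamma$;
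\item[(b)] $\nu$ is resonant and $\kappa>\frac12$.
\end{itemize}
Fix $\eta\in(0,\frac12)$ with $\frac12+\eta\le\kappa$, and with $\eta>\gamma$ in case (a). Fix a unit vector $\be$, with $\Pi_1\be\ne0$ in case (b).

Suppose that $X$ comes from an interior point of $\mathcal F$. At a large time $T$, add $\eps\be$ to its momentum. If $\eps$ is small enough, depending on $T$, the new state also comes from data in $\mathcal F$. Let $X'$ equal $X$ up to time $T$, and follow the new solution afterwards. Then $|\dot X'|\le C_0\jp t^{-\kappa}$, and for $t>T$ the path $X'$ solves \eqref{eq:volterra} with the same $F$ as $X$.

Therefore $x=(X'-X)/\eps$ has the form $x=K*p$, where $p=0$ before $T$, $p_T=\be$, and $\dot p=\nu\Gamma x+r$ after $T$. By \eqref{eq:N} and Lemma \ref{lem:free},
\[
|r_t|\lesssim t^{-\frac52}|x_t|+t^{-1-2\eta}\int_0^t\jp\tau^{-\frac32}|x_t-x_{t-\tau}|\,d\tau ,
\]
with constants independent of $T$ and $\eps$. Put $z_j(t)=\Pi_j(e^{-i\omega_jT}\be+\int_T^te^{-i\omega_ju}\dot p\,du)$; in case (a) there are none. Let $\vartheta=\frac12$ in case (a) and $\vartheta=0$ in case (b), and define
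\[
\cS(t)=\sup_{T\le u\le t}\Big((u/T)^\vartheta|p_u|+\sum_j|z_j(u)|\Big).
\]
By \eqref{eq:holder} and Proposition \ref{prop:K},
\[
|x_t-x_{t-\tau}|\lesssim\cS\,(T/t)^\vartheta\tau^{\frac12},\qquad|x-Jp|\lesssim\cS\,(T/t)^\vartheta .
\]
Hence $\varrho=\dot p+at^{-3/2}Jp$ satisfies $|r|+|\varrho|\lesssim\cS\,(T/t)^\vartheta t^{-1-\eta}$. By \eqref{eq:E}, $(t/T)^\vartheta|p_t|\lesssim1+T^{-\eta}\cS$.

In case (b), the function $G=\Gamma x$ obeys $|G(u)|\lesssim\cS/u$ and $|G(u)-G(u-\pi/\omega_j)|\lesssim\cS u^{-3/2}$. Shifting by half a period gives $|\int_T^te^{-i\omega_ju}G\,du|\lesssim\cS T^{-1/2}$. Thus $|z_j(t)-z_j(T)|\lesssim T^{-\eta}\cS$. In both cases we conclude that $\cS\lesssim1$ if $T$ is large.

In case (a), \eqref{eq:E} gives $p=c_0t^{-1/2}+c_1t^{-1/2-\gamma}+O(t^{-1/2-\eta})$, where
\[
c_1=a_1\Big(T^{\frac12+\gamma}\be+\int_T^\infty u^{\frac12+\gamma}\varrho\,du\Big)=a_1T^{\frac12+\gamma}\big(\be+O(T^{-\eta})\big)\ne0 .
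\]
So $x_t=x_\infty+c\,t^{-\gamma}+o(t^{-\gamma})$ with $c\ne0$. This contradicts $\dot x=O(t^{-\kappa})$.

In case (b), $\dot p=O(1/t)$, so $\frac d{dt}K_0*p\to0$. As $t\to\infty$,
\[
\dot x_t=\sum_j\Pi_j\be\,\cos\omega_j(t-T)+O(T^{-\eta})+o(1).
\]
For large $T$ this does not tend to zero, which is again a contradiction. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{app:examples}
Let $\mathfrak g_y(x)=(2\pi y)^{-3/2}e^{-|x|^2/2y}$ for $\re y>0$, so that $U_t\mathfrak g_y=\mathfrak g_{y+it}$.

(1) Take
\[
\hat W=e^{-\lambda}\,\frac{\sin(\pi\lambda/\omega)}{\pi\lambda/\omega}.
\]
Then $W$ is a multiple of $\int_{|\tau|\le\pi/\omega}\mathfrak g_{1+i\tau}d\tau$, so it has Gaussian decay, and $\Sigma=\{\omega,2\omega,\dots\}$. By dominated convergence, $\omega^2A(\omega)\to\frac23\int e^{-2\lambda}dk$ as $\omega\to\infty$. Fix $\omega$ with $A(\omega)>0$.

Let $X_t=r(\cos\omega t,\sin\omega t,0)$, and expand $e^{-ik\cdot X_t}=\sum_nc_n(k)e^{-in\omega t}$. Here $|c_n|=|\mathsf J_n|$, where $\mathsf J_n$ is the Bessel function evaluated at $r(k_1^2+k_2^2)^{1/2}$. The field
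\[
\hat\beta_t=\hat W\sum_{n\in\mathbb Z}\frac{c_ne^{-in\omega t}}{n\omega-\lambda}
\]
solves the field equation. It has finite energy, because the zeros of $\hat W$ cancel the poles with $n\ge1$. It rotates rigidly with the particle and is even in $x_3$. The field and interaction energies are therefore constant. So the force does no work, and it is radial. It equals $-\nu\kappa(r)X_t$, where
\[
\kappa(r)=\frac1r\int w\sum_n\frac{\mathsf J_n\,\partial_r\mathsf J_n}{n\omega-\lambda}\,dk .
\]
As $r\to0$, only $n=0,\pm1$ contribute, and $\kappa(r)\to\omega^2A(\omega)>0$. For small $r$, the choice $\nu=\omega^2/\kappa(r)$ gives a solution of \eqref{eq:model}.

(2) For $\eps\neq0$, take
\[
\beta_0=\eps\int_2^\infty\partial_1\mathfrak g_y\,\frac{dy}{\log y}.
\]
Then $\beta_0\in\dot H^1$. Also $|\beta_0|\lesssim|\eps|\jp x^{-2}/\log(2+|x|)$, so $\beta_0\in L^2_{1/2}$. A translation of $\beta_0$ does not affect the argument below, so we may again take $X_0=0$. We have
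\[
|\nabla^2\mathfrak g_{y+it}(x)|\lesssim|y+it|^{-\frac52}+|x|^2|y+it|^{-\frac72}\exp\Big(-\frac{y|x|^2}{2|y+it|^2}\Big).
\]
Integrating in $y$ gives $|F|\lesssim\jp t^{-3/2}$, uniformly in $x$. By Theorem \ref{thm:rest}, Proposition \ref{prop:slow}(2) applies with $h=0$, $r=f$ and $m=\frac34$. In particular $X_t=O(t^{1/4})$.

Next,
\[
\nabla\partial_1\mathfrak g_{y+it}(x)=-(2\pi)^{-\frac32}(y+it)^{-\frac52}\big(\be_1+O(|x|^2/t)\big),\qquad\int_2^\infty\frac{(y+it)^{-\frac52}}{\log y}\,dy\sim\frac{2\,(it)^{-\frac32}}{3\log t}.
\]
Since $\re i^{-3/2}\ne0$ and $\int W\ne0$, we get $f(t)\sim c\,\be_1t^{-3/2}/\log t$ with $c\ne0$. By \eqref{eq:euler} and \eqref{eq:E}, $q_t\sim a_0c\,\be_1t^{-1/2}\log\log t$. Hence
\[
X_t=Jq+o(1)\sim\frac{a_0c}{2a}\,\be_1\log\log t .\tag*{\qed}
\]

\end{document}
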